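\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Hd}{\mathbb H_d(\R^n)}
\newcommand{\ovr}{\mathrm{o.v.r}}
\newcommand{\oir}{\mathrm{o.i.r}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Best approximation in volume by polynomials]{Best approximation of convex bodies in volume by homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lasserre extended the L\"owner ellipsoid of a convex body $K\subset\R^n$ by minimizing the volume of a set $\{g\le1\}\supset K$ over the homogeneous polynomials $g$ of even degree $d$. Alonso-Guti\'errez, Gonz\'alez Merino and Villa asked how close this volume is to that of $K$, and showed that for symmetric $K$ the $n$-th root of the ratio tends to $1$ as $d\to\infty$.

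In this paper we estimate the worst case for all $n$ and $d$. For $d\ge n$ it is $1+(n/d)^2$, where the second term is determined up to a power of the logarithm of $\min\{n,d/n\}$. For $d\le n$ it has order $\sqrt{n/d}$. In particular, the exact rate in every fixed dimension is $d^{-2}$, with no smoothness assumption, and the degree needed for a given accuracy is linear in the dimension. We deduce similar estimates for even log-concave functions.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{La} Lasserre studied the smallest set of the form
$$
G_1(g)=\{x\in\R^n:g(x)\le1\}
$$
containing a given compact set, where $g$ runs over the space $\Hd$ of homogeneous polynomials of even degree $d$. For $d=2$ and a symmetric convex body this set is the L\"owner ellipsoid. Its volume is controlled by Barthe's theorem \cite{Bt}, the dual form of Ball's volume ratio theorem \cite{Ba}: the worst body is the cross-polytope.

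Let $\mathcal K_0^n$ be the set of origin-symmetric convex bodies in $\R^n$, $n\ge2$, and let $|\cdot|$ denote volume in the appropriate dimension. Alonso-Guti\'errez, Gonz\'alez Merino and Villa \cite{AGV} introduced the \emph{$d$-outer volume ratio}
$$
\ovr_d(K)=\inf\Big\{\Big(\frac{|G_1(g)|}{|K|}\Big)^{1/n}:\ g\in\Hd,\ K\subset G_1(g)\Big\}
$$
and raised the question of estimating it. From a theorem of Benko and Kro\'o \cite{BK} they deduced that $\ovr_d(K)\to1$ as $d\to\infty$ for each $K\in\mathcal K_0^n$. The counterpart in degree $d$ of the theorems of Ball and Barthe is thus the following problem.

\begin{problem}\label{problem}
Find the order of magnitude, in terms of both $n$ and $d$, of $\omega(n,d)-1$, where
$$
\omega(n,d)=\sup_{K\in\mathcal K_0^n}\ovr_d(K).
$$
\end{problem}

The known upper bounds come from uniform approximation. Barvinok proved (see \cite{Bv} and \cite[Thm.~2.2]{BV}) that for every $K\in\mathcal K_0^n$ and every even $d$ there is $g\in\Hd$ with $K\subset G_1(g)\subset\binom{n+d/2-1}{d/2}^{1/d}K$. Hence
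\begin{equation}\label{eq:barvinok}
\omega(n,d)\le\binom{n+d/2-1}{d/2}^{1/d}\le\sqrt{e(1+2n/d)}.
\end{equation}
For $d\ge n$ the first inequality bounds $\omega(n,d)-1$ by a multiple of $\frac nd\log\frac{2d}n$. For $d\le n$, Li \cite{Li} showed that Barvinok's dilation factor has the optimal order. In fixed dimension, Colbrook's recent proof of Kro\'o's conjecture \cite[Cor.~1.2]{Co} gives $\omega(n,d)=1+o(1/d)$. The rate $d^{-3/2+\varepsilon}$ had been announced in the preprint \cite{GV}, which was later withdrawn.

Our main result shows that the true error is of second order. Throughout the paper $c,C,c_1,C_0,\dots$ are positive absolute constants, and those without a subscript may change from line to line.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $d\ge2$ be even.
\begin{enumerate}[(i)]
\item If $d\ge n$, then
$$
c\Big(\frac nd\Big)^2\le\omega(n,d)-1\le C\Big(\frac nd\Big)^2\log^{12}\Big(2\min\Big\{n,\frac dn\Big\}\Big).
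$$
\item If $d\le n$, then $c\sqrt{n/d}\le\omega(n,d)-1\le C\sqrt{n/d}$.
\end{enumerate}
\end{thm}

This solves \textit{Problem \ref{problem}} up to a constant whenever $n$ or $d/n$ is bounded, and up to a logarithmic factor otherwise. We do not know whether that factor can be removed. For small $\delta$ and in every dimension, the least degree which guarantees $\ovr_d(K)\le1+\delta$ lies between $cn\delta^{-1/2}$ and $Cn\delta^{-1/2}\log^6(1/\delta)$.

The main point is the upper bound in (i). It cannot be obtained from an inclusion $G_1(g)\subset(1+\delta)K$, since already for the square this forces $\delta\ge c/(d\log^2d)$ (see the remark in Section \ref{sec:lower}). We use instead a property of \emph{typical} boundary points, which seems to be of independent interest.

Fix $K\in\mathcal K^n_0$, with norm $\|\cdot\|$ and polar body $K^\circ$. Let $\sigma_K$ be its cone measure, that is, the law of $X/\|X\|$ for $X$ uniform in $K$. For $x\in\R^n$ and $\delta\ge0$ consider the cap
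$$
F(x,\delta)=\{y\in K^\circ:\langle x,y\rangle\ge\|x\|-\delta\}.
$$
We measure the size of a compact convex set $F$ through its orthogonal projections $P_EF$ onto linear subspaces of all dimensions:
$$
w(F)=\max_{1\le k\le n}\ \sup_{\dim E=k}k^2\big(|K\cap E|\,|P_EF|\big)^{1/k}.
$$

\begin{thm}\label{thm:caps}
There is a constant $C_0\ge700$ such that, for every $K\in\mathcal K_0^n$, the functions
$$
\Delta_\beta(x)=\sup\{\delta\ge0:\ w(F(x,\delta))\ge C_0\beta\delta\},\qquad\beta>0,
$$
satisfy
$$
\int_{\partial K}e^{\beta\Delta_\beta/4}\,d\sigma_K\le e^{Cn^2/\beta}\qquad\text{for every }\beta\ge2n.
$$
\end{thm}

Informally, in a typical direction $w(F(x,\delta))$ is at most of order $n\sqrt\delta$, as it is for the Euclidean ball. Related estimates for the volume of caps underlie the approximation of convex bodies by polytopes in \cite{NNR} and \cite{AFM}. Here all the projections of the cap have to be controlled at the same time.

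The main subject of \cite{AGV} is a functional version of Lasserre's problem. Let $f$ be log-concave with $\|f\|_\infty=f(0)=1$ and $0<\int f<\infty$. Its \emph{$d$-outer integral ratio} $\oir_d(f)$ is the least value of $(\int te^{-g^{1/d}}/\int f)^{1/n}$ over all $t\ge1$ and non-negative $g\in\Hd$ with $f\le te^{-g^{1/d}}$. The next result transfers Theorem \ref{thm:main} to this setting.

\begin{thm}\label{thm:functions}
Let $n\ge2$ and let $d\ge2$ be even. Then
$$
\omega(n,d)\le\sup_f\ \oir_d(f)\le(Cn^2)^{1/n}\,\omega(n,d),
$$
where the supremum is taken over all even functions $f$ as above.
\end{thm}

We begin in Section \ref{sec:caps} with the proof of Theorem \ref{thm:caps}. In Section \ref{sec:partitions} we show that band-limited partitions of unity give rise to homogeneous polynomials, and we build a partition adapted to a given convex set. Section \ref{sec:upper} combines these tools to obtain the upper bound in Theorem \ref{thm:main}(i), and Section \ref{sec:lower} contains the lower bounds. The applications, including Theorem \ref{thm:functions}, are in Section \ref{sec:applications}. The classical inequalities of Blaschke--Santal\'o, Brunn--Minkowski, Rogers--Shephard and Urysohn can be found in \cite{Sch}.

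\section{Caps of the polar body}\label{sec:caps}

We write $h_F$ for the support function of $F$, $\|\cdot\|_*=h_K$ for the dual norm, and $\diam F$ for the diameter in the dual norm. For $L\in\mathcal K_0^n$ and a compact convex set $M$, let
$$
v_k(L,M)=\sup_{\dim E=k}\big(|L\cap E|\,|P_EM|\big)^{1/k},\qquad w_k(M)=k^2v_k(K,M),
$$
so that $w=\max_kw_k$. As a function of $M$, $v_k$ is monotone, $1$-homogeneous and translation invariant. It does not change if $(L,M)$ is replaced by $(SL,S^{-\top}M)$, with $S\in GL(n)$. Since $P_EL^\circ$ is the polar of $L\cap E$ in $E$, the Blaschke--Santal\'o inequality gives
\begin{equation}\label{eq:santalo}
v_k(L,L^\circ)\le|B_2^k|^{2/k}\le2\pi e/k.
\end{equation}
From the definition, \eqref{eq:santalo} and the Rogers--Shephard inequality we get, respectively,
\begin{equation}\label{eq:w}
w_1(F)=2\diam F,\qquad w_k(F)\le2\pi ek\diam F,\qquad w(F-F)\le4w(F).
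\end{equation}

For $y$ in the interior of $4K^\circ$ define the probability density
$$
p_y(u)=e^{\langle u,y\rangle-4\|u\|-\Lambda(y)},\qquad\Lambda(y)=\log\int_{\R^n}e^{\langle u,y\rangle-4\|u\|}\,du.
$$
The function $\Lambda$ is smooth, even and convex. Its Hessian is the covariance matrix of $p_y$, and
\begin{equation}\label{eq:Lambda}
\Lambda(0)\le\Lambda(y)\le\Lambda(0)+n\log2\qquad\text{for }y\in2K^\circ.
\end{equation}
For an integer $m\ge1$ let
$$
S_m(x)=\int_{(\R^n)^m}\ \max_{y\in K^\circ}\Big(e^{\langle x,y\rangle-\|x\|}\prod_{i=1}^mp_y(u_i)\Big)\,du_1\cdots du_m.
$$
This is a weighted form of Shtarkov's integral \cite{Sh}, which for Gaussian densities is the Wills functional (see \cite{Mo}). We will show that $S_m$ is small on average, and that it is large at any point with a large cap.

\begin{lemma}\label{lem:average}
Let $0<\varepsilon\le1$ and let $X$ have density proportional to $e^{-\varepsilon\|x\|}$. Then $\E S_m(X)\le2^{\varepsilon nm}$.
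\end{lemma}

\begin{proof}
Let $W(z)=\max_{y\in K^\circ}(\langle z,y\rangle-m\Lambda(y))$. The substitution $z=x+\sum u_i$ gives
$$
\int e^{-\varepsilon\|x\|}S_m(x)\,dx=\iint\exp\Big(W(z)-(1+\varepsilon)\Big\|z-\sum u_i\Big\|-4\sum\|u_i\|\Big)\,du\,dz.
$$
Fix $z$. Let $y$ attain the maximum in $W(z)$ and let $y'\in K^\circ$ satisfy $\langle z,y'\rangle=\|z\|$. Since $(1+\varepsilon)\|v\|\ge\langle v,y+\varepsilon y'\rangle$ for all $v$, the integral in $u$ is at most
$$
\exp\big(-\varepsilon\|z\|+m\Lambda(y+\varepsilon y')-m\Lambda(y)\big).
$$
By convexity and \eqref{eq:Lambda}, $\Lambda(y+\varepsilon y')-\Lambda(y)\le\varepsilon(\Lambda(y+y')-\Lambda(y))\le\varepsilon n\log2$. It remains to integrate in $z$.
\end{proof}

In the next lemma $\nabla^2\psi$ denotes the Alexandrov Hessian, which exists almost everywhere. Recall that $\int_A\det\nabla^2\psi\le|\partial\psi(A)|$ for every open subset $A$ of the domain, where $\partial\psi$ is the subdifferential.

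\begin{lemma}\label{lem:MA}
Let $\psi$ be a finite lower semicontinuous convex function on a convex body in $\R^k$, with $\det\nabla^2\psi\ge b^2$ almost everywhere for some $b>0$. Then
$$
\int e^{-\psi}\le(4\pi)^{k/2}b^{-1}e^{-\min\psi}.
$$
\end{lemma}

\begin{proof}
For $r>0$ let $\Omega=\{\psi\le\min\psi+r\}$, and translate so that its centroid is $0$. If $\eta\in\Omega/2$, $\xi\in\partial\psi(\eta)$ and $\eta'\in\Omega$, then $\langle\xi,\eta'/2\rangle\le\psi(\eta+\eta'/2)-\psi(\eta)\le r$. Thus $\partial\psi(\Omega/2)\subset2r\Omega^\circ$, and by the Blaschke--Santal\'o inequality
$$
b^22^{-k}|\Omega|\le(2r)^k|\Omega^\circ|\le(2r)^k|B_2^k|^2/|\Omega|.
$$
Hence $|\Omega|\le(4r)^{k/2}|B_2^k|/b$. Integrate against $e^{-r}dr$ and use $\Gamma(\frac k2+1)|B_2^k|=\pi^{k/2}$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $x\in\R^n$, $\delta\ge0$ and $F=F(x,\delta)$. Then
\begin{enumerate}[(i)]
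\item $S_1(x)\ge e^{-\delta}(1+\frac18\diam F)$;
\item $S_m(x)\ge e^{-\delta}\big(c_1\sqrt m\,w_k(F)/k\big)^k$ for all $m\ge1$ and $1\le k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integration by parts gives $y=4\int\nabla\|u\|\,p_y(u)\,du$, and $\nabla\|u\|\in K^\circ$. So $\|y-y'\|_*\le4\int|p_y-p_{y'}|$. For $y,y'\in F$ it follows that
$$
e^\delta S_1(x)\ge\int\max\{p_y,p_{y'}\}=1+\frac12\int|p_y-p_{y'}|\ge1+\frac18\|y-y'\|_*.
$$

(ii) Fix a $k$-dimensional subspace $E$ with $|P_EF|>0$. We first bound $\nabla^2\Lambda(y)$ from below for $y\in K^\circ$. Let $U$ have density $p_y$. Conditionally on $P_{E^\perp}U$, the vector $P_EU$ has a density $q$ on $E$ whose logarithm is $5$-Lipschitz for $\|\cdot\|$. Therefore
$$
1\ge\sup q\int_Ee^{-5\|v\|}dv=5^{-k}k!\,|K\cap E|\,\sup q,
$$
and the entropy of $q$ is at least $\log(5^{-k}k!\,|K\cap E|)$. Gaussian densities maximize the entropy for a given covariance, so the covariance of $q$ has determinant at least $b^2$, where
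$$
b=(2\pi e)^{-k/2}5^{-k}k!\,|K\cap E|.
$$
Let $\Sigma_y:E\to E$ be the mean of these conditional covariances. By the concavity of $\det^{1/k}$ and the law of total variance,
\begin{equation}\label{eq:cov}
\det\Sigma_y\ge b^2,\qquad\langle\nabla^2\Lambda(y)v,v\rangle\ge\langle\Sigma_yP_Ev,P_Ev\rangle\quad\text{for all }v\in\R^n.
\end{equation}

Given $u=(u_1,\dots,u_m)$, put $s=\sum u_i$ and
$$
\psi_u(\eta)=4\sum\|u_i\|+\min\{m\Lambda(y)-\langle s,y\rangle:\ y\in F,\ P_Ey=\eta\},\qquad\eta\in P_EF.
$$
This function is convex and lower semicontinuous. Let $\eta$ be an interior point at which it is twice differentiable, and let $\xi=\nabla\psi_u(\eta)\in E$. Let $y,y'$ be the minimizers corresponding to $\eta$ and to another point $\eta'$. Then $y$ minimizes $m\Lambda-\langle s+\xi,\cdot\rangle$ on $F$, so that $\langle m\nabla\Lambda(y)-s-\xi,y'-y\rangle\ge0$. Consequently
$$
\psi_u(\eta')-\psi_u(\eta)-\langle\xi,\eta'-\eta\rangle\ge m\big(\Lambda(y')-\Lambda(y)-\langle\nabla\Lambda(y),y'-y\rangle\big).
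$$
As $\Lambda$ is strongly convex on $K^\circ$, this shows that $y'\to y$ when $\eta'\to\eta$. Expanding both sides to second order and using \eqref{eq:cov}, we get $\nabla^2\psi_u(\eta)\succeq m\Sigma_y$. Hence $\det\nabla^2\psi_u\ge m^kb^2$ almost everywhere.

Now $e^{-\psi_u(\eta)}$ is the maximum of $\prod p_y(u_i)$ over the fiber of $F$ above $\eta$. So its integral in $u$ is at least $1$, for each $\eta\in P_EF$. By Lemma \ref{lem:MA},
$$
|P_EF|\le\iint e^{-\psi_u(\eta)}\,d\eta\,du\le\Big(\frac{4\pi}m\Big)^{k/2}\frac1b\int e^{-\min\psi_u}du\le\Big(\frac{4\pi}m\Big)^{k/2}\frac{e^\delta S_m(x)}b.
$$
To finish, use $k!\ge(k/e)^k$ and take the supremum over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:caps}]
Let $\lambda_k(x)=\sup\{\delta\ge0:w_k(F(x,\delta))\ge C_0\delta\}$, so that $\Delta_1=\max_k\lambda_k$. The supremum is attained, because the caps increase with $\delta$, and $\lambda_k\le k$ by \eqref{eq:santalo}. Put $\varepsilon=2n/\beta\le1$ and $a=n\varepsilon$, and let $X$ be as in Lemma \ref{lem:average}.

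If $k\le2$, then \eqref{eq:w} gives $C_0\lambda_k/35\le\diam F(x,\lambda_k)\le2$. Since $\log(1+s/8)\ge s/10$ on $[0,2]$ and $C_0\ge700$, Lemma \ref{lem:pointwise}(i) yields $S_1\ge e^{\lambda_k}$. By Lemma \ref{lem:average},
\begin{equation}\label{eq:small_k}
\E e^{\max\{\lambda_1,\lambda_2\}(X)}-1\le e^a-1.
\end{equation}

Let now $k\ge3$ and $a\le s\le k$. Put $X'=(k/s)X$ and $m=\lfloor k^2/(as)\rfloor\ge k^2/(2as)$. Lemma \ref{lem:average}, applied with $\varepsilon s/k$ in place of $\varepsilon$, gives $\E S_m(X')\le2^k$. On the event $s\le\lambda_k(X)\le2s$ we have $w_k(F(X',2k))=w_k(F(X,2s))\ge C_0s$, and so by Lemma \ref{lem:pointwise}(ii)
$$
S_m(X')\ge\Big(e^{-2}c_1C_0\sqrt{s/(2a)}\Big)^k.
$$
We fix $C_0$ so large that, by Markov's inequality, this event has probability at most $e^{-2k}(a/s)^{k/2}\le e^{-2k}(a/s)^{3/2}$. For $s>k$ the event is empty. Summing over dyadic multiples of $s$,
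$$
\Prob(\lambda_k(X)\ge s)\le2e^{-2k}(a/s)^{3/2}\qquad\text{for all }s\ge a.
$$
Using $\lambda_k\le k$ once more,
$$
\E e^{\max_{k\ge3}\lambda_k(X)}-1\le\int_0^ae^s\,ds+\sum_{k\ge3}2e^{-k}\int_a^\infty\Big(\frac as\Big)^{3/2}ds\le2(e^a-1).
$$
Together with \eqref{eq:small_k}, this gives $\E e^{\Delta_1(X)}-1\le3(e^a-1)$.

Finally, write $X=r\theta$ with $r=\|X\|$. Then $\theta$ has law $\sigma_K$ and is independent of $r$, and $\varepsilon r$ is a sum of $n$ independent standard exponential variables. So $\beta/4\le r\le\beta$ with probability at least $c$. Since $F(r\theta,r\delta)=F(\theta,\delta)$ and $\Delta_r$ is non-increasing in $r$, on that event
$$
\Delta_1(X)=r\Delta_r(\theta)\ge\beta\Delta_\beta(\theta)/4.
$$
We conclude that $\int e^{\beta\Delta_\beta/4}d\sigma_K\le1+C(e^a-1)\le e^{Ca}$, and $a=2n^2/\beta$.
\end{proof}

For later use we note that $\Delta_\beta$ is even and that, for all $\beta,\delta>0$,
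\begin{equation}\label{eq:Delta}
\Delta_\beta\le\frac n\beta,\qquad\int_{\partial K}\Delta_\beta\,d\sigma_K\le\frac{Cn^2}{\beta^2},\qquad w(F(x,\delta))\le C_0\beta(\delta+\Delta_\beta(x)).
\end{equation}
The first inequality follows from \eqref{eq:santalo}. The second follows from the first if $\beta<2n$, and from Theorem \ref{thm:caps} and Jensen's inequality otherwise. For the third, apply the definition of $\Delta_\beta$ to the larger cap of depth $\delta+\Delta_\beta(x)$.

\begin{example}
Let $K=B_2^n$, $\theta\in S^{n-1}$ and $\delta\le1$. The projection of $F(\theta,\delta)$ onto $\theta^\perp$ contains a ball of radius $\sqrt\delta$, so $w(F(\theta,\delta))\ge cn\sqrt\delta$. Hence $\Delta_\beta(\theta)\ge cn^2/\beta^2$ for $\beta\ge2n$, and Theorem \ref{thm:caps} is sharp up to the value of $C$.
\end{example}

\section{Band-limited partitions of unity}\label{sec:partitions}

By a \emph{partition of type $\tau$} we mean a countable family $(P_i)$ of non-negative continuous functions on $\R^n$, with $\sum_iP_i\equiv1$, whose distributional Fourier transforms are supported in $\tau K^\circ$. The Fourier transform is taken with the kernel $e^{-i\langle x,\xi\rangle}$. We will use two constructions.
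\begin{enumerate}[(a)]
\item If $(Q_i)$ is a countable Borel partition of $\R^n$ and the characteristic function of a random vector $Y$ is supported in $\tau K^\circ$, then $P_i(x)=\Prob(x+Y\in Q_i)$ is a partition of type $\tau$.
\item If $(P_i)$ has type $\tau$ and $(P_{ij})_j$ has type $\tau'$ for each $i$, then $(P_iP_{ij})_{i,j}$ has type $\tau+\tau'$.
\end{enumerate}

The first lemma turns a partition into a polynomial. Sums of polynomials localized by means of supporting functionals were used by Totik \cite{To}, and Colbrook \cite{Co} homogenizes Taylor polynomials of band-limited functions. We add an average over dilations, which allows us to use the identity $\sum P_i\equiv1$ although each term is homogenized with a different functional.

\begin{lemma}\label{lem:transfer}
Let $d\ge2$ be even, let $(P_i)$ be a partition of type $e^{-9}d$ and let $y_i\in K^\circ$. There is $g\in\Hd$ such that, for every $\theta\in\partial K$,
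$$
(1-2^{-d})\inf_{1/2\le|s|\le2}\sum_iP_i(s\theta)\langle\theta,y_i\rangle^{2d}-e^{-3d}\le g(\theta)\le1+e^{-3d}.
$$
\end{lemma}

\begin{proof}
Put $\tau=e^{-9}d$. Let $T_{ij}$ be the term of degree $j$ in the Taylor series of $P_i$ at $0$, and let $T_i=\sum_{j<d/2}T_{ij}$. For any finite sum $f=\sum\pm P_i$, the function $s\mapsto f(sx)$ is bounded by $1$ on $\R$ and has exponential type at most $\tau\|x\|$. By Bernstein's inequality its $j$-th derivative is bounded by $(\tau\|x\|)^j$. Choosing the signs, we obtain
\begin{equation}\label{eq:taylor}
\sum_i|T_{ij}(x)|\le\frac{(\tau\|x\|)^j}{j!},\qquad\sum_i|P_i(x)-T_i(x)|\le\frac{(\tau\|x\|)^{d/2}}{(d/2)!}.
\end{equation}

Let $\nu$ be the probability measure on $\R\setminus\{0\}$ with density $\frac d{4|s|}e^{-d|\log|s||}$. It satisfies $\int|s|^{d/2}d\nu=4/3$ and $\nu(\{1/2\le|s|\le2\})=1-2^{-d}$. Define
$$
g(x)=\sum_i\sum_{j<d/2}\Big(\int s^j\,d\nu(s)\Big)\langle x,y_i\rangle^{d-j}\,T_{ij}(x).
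$$
The series converges by \eqref{eq:taylor}, so $g\in\Hd$.

Fix $\theta\in\partial K$ and let $\alpha_i=\langle\theta,y_i\rangle\in[-1,1]$. If $\alpha_i\ne0$, the $i$-th term of $g(\theta)$ equals
$$
\alpha_i^d\int T_i(s\theta/\alpha_i)\,d\nu(s)=\int T_i(s\theta)q_i(s)\,d\nu(s),\qquad q_i(s)=\alpha_i^d\,e^{d|\log|s||-d|\log|\alpha_is||}.
$$
If $\alpha_i=0$ the term vanishes and we put $q_i=0$. In both cases $\alpha_i^{2d}\le q_i\le1$. By \eqref{eq:taylor},
$$
\Big|g(\theta)-\int\sum_iP_i(s\theta)q_i(s)\,d\nu(s)\Big|\le\frac43\Big(\frac{2e\tau}d\Big)^{d/2}\le e^{-3d},
$$
and both inequalities follow.
\end{proof}

Our next aim is a partition which locates a point with respect to a given norm $h_D$, with an accuracy governed by $w(D)$. Let $Z$ be a standard Gaussian vector in $\R^n$. We need two theorems of Pisier (see \cite[Chapters 2 and 7]{Pi}).
\begin{enumerate}
\item[(P1)] If $L\in\mathcal K_0^n$ is at Banach--Mazur distance at most $b$ from $B_2^n$, $f:\R^n\to L$ is measurable and $A=\E f(Z)Z^\top$, then $\E\|AZ\|_L\le C\log(1+b)$. This is the bound for the $K$-convexity constant.
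\item[(P2)] There is $C_1\ge1$ such that every body in $\mathcal K^n_0$ has a linear image $K$ with the following property. For all $t\ge1$, the ball $B_2^n$ is covered by at most $e^{C_1n/t}$ translates of $tK$, and by at most $e^{C_1n/t}$ translates of $tK^\circ$.
\end{enumerate}

The following lemma is a version for two bodies of the $\ell$-position argument \cite{FT}. Volumetric bounds of a similar kind appear in \cite{MP} and \cite{DNTT}.

\begin{lemma}\label{lem:gauss}
Let $L,M\in\mathcal K_0^n$ be at Banach--Mazur distance at most $b$ from $B_2^n$. There is $T\in GL(n)$ such that
$$
\big(\E h_L(TZ)\,\E h_M(T^{-\top}Z)\big)^{1/2}\le C\log(1+b)\sum_{k=1}^nv_k(L,M)^{1/2}.
$$
\end{lemma}

\begin{proof}
The product of the two expectations is invariant under scaling of $T$ and is bounded below by a positive multiple of the condition number of $T$. So it attains its minimum. Replacing $(L,M)$ by $(T^\top L,T^{-1}M)$ for a suitably scaled minimizer, we may assume that the identity is a minimizer and that $\E h_L(Z)=\E h_M(Z)=:\mu$.

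The matrix $A=\E\nabla h_L(Z)Z^\top$ is the Hessian at $0$ of the convex function $x\mapsto\E h_L(x+Z)$. Hence it is symmetric, with eigenvalues $a_1\ge\dots\ge a_n\ge0$, and $\sum a_k=\mu$ by Euler's identity. Differentiating the product at $T=I$ shows that $\E\nabla h_M(Z)Z^\top=A$ too.

Let $E$ be spanned by the first $k$ eigenvectors, and assume $a_k>0$. As $\nabla h_L$ takes values in $L$, the contraction principle and (P1) give
$$
a_k\,\E\|P_EZ\|_L\le\E\|AZ\|_L\le\kappa_b:=C\log(1+b).
$$
Thus $(2\kappa_b/a_k)(L\cap E)$ has Gaussian measure at least $1/2$ in $E$, and hence volume at least $(2\pi)^{k/2}/2\ge1$. The same holds for $M\cap E\subset P_EM$. Therefore $a_k\le2\kappa_bv_k(L,M)^{1/2}$, and we sum over $k$.
\end{proof}

For $2\le t\le n$ we write
\begin{equation}\label{eq:kappa}
\ell=\log(2t),\qquad\kappa=\begin{cases}C_1n/t&\text{if }t<n,\\0&\text{if }t=n.\end{cases}
\end{equation}

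\begin{propo}\label{prop:partition}
Let $2\le t\le n$, $\tau>0$ and $D\in\mathcal K_0^n$ with $D\subset4K^\circ$. If $t<n$, assume also that $t^{-2}K^\circ\subset D$. Put
$$
r=C_2\,\ell^5\,\frac{w(D)+\kappa}{\tau},
$$
where $C_2\ge1$ is a suitable constant. Then there are a partition $(P_i)$ of type $\tau$ and points $z_i\in\R^n$ such that
$$
\sum_{i:\ h_D(x-z_i)\le r}P_i(x)\ge e^{-2\kappa}(1-t^{-9})\qquad\text{for every }x\in\R^n.
$$
\end{propo}

\begin{proof}
If $t=n$, let $L=K$ and $M=D$. If $t<n$ we may assume, by linear invariance, that $K$ is as in (P2), and we let
$$
L=\conv\big((K\cap tB_2^n)\cup t^{-1}B_2^n\big),\qquad M=\conv\big((D\cap tB_2^n)\cup t^{-3}B_2^n\big).
$$
In both cases $L$ and $M$ are at Banach--Mazur distance at most $t^4$ from $B_2^n$ (by John's theorem if $t=n$), and $M\subset4L^\circ$. Moreover,
\begin{equation}\label{eq:cover}
\begin{gathered}
L,\ M,\ L^\circ,\ M^\circ\ \text{ are covered by at most $e^\kappa$ translates}\\
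\text{of }\ 2K,\ 2D,\ 2K^\circ,\ 5D^\circ,\ \text{ respectively.}
\end{gathered}
\end{equation}
This is trivial if $t=n$. If $t<n$, the four bodies are contained in $K+t^{-1}B_2^n$, $D+t^{-3}B_2^n$, $K^\circ+t^{-1}B_2^n$ and $D^\circ+t^{-1}B_2^n$. We then apply (P2) and the inclusions $t^{-2}K^\circ\subset D$ and $K\subset4D^\circ$.

Among parallel sections of $K$ the central one is the largest. So \eqref{eq:cover} gives $v_k(L,M)\le4e^2w(D)/k^2$ for $k\ge\kappa$. For $k<\kappa$ we use $v_k(L,M)\le8\pi e/k$, which follows from \eqref{eq:santalo}. Hence $\sum_kv_k(L,M)^{1/2}\le C(\sqrt\kappa+\ell\sqrt{w(D)})$, and Lemma \ref{lem:gauss} provides $T$ with
$$
\E h_L(TZ)\,\E h_M(T^{-\top}Z)\le C\ell^4(w(D)+\kappa).
$$
By Gaussian concentration, a norm of $Z$ exceeds $C\sqrt\ell$ times its mean with probability at most $p=t^{-18}/100$. After scaling $T$, each of the events
$$
TZ\in Q:=\tfrac\tau4L^\circ,\qquad\tfrac12T^{-\top}Z\in V:=r'M^\circ
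$$
therefore has probability at least $1-p$, where $r'=C\ell^5(w(D)+\kappa)/\tau$.

Let $\mathcal F$ be the unitary Fourier transform, and let $N(V,Q)$ be the norm of the operator $\chi_V\mathcal F^{-1}\chi_Q$ on $L^2(\R^n)$. If $\varphi$ is the square root of the density of $\frac12T^{-\top}Z$, then $|\mathcal F\varphi|^2$ is the density of $TZ$. Hence
$$
N(V,Q)\ge\|\chi_V\varphi\|_{L^2}-\|(1-\chi_Q)\mathcal F\varphi\|_{L^2}\ge1-2\sqrt p.
$$
The quantity $N$ is monotone and translation invariant in each of its two arguments. Splitting $V$ and $Q$ into disjoint pieces according to \eqref{eq:cover}, we write the operator as a block matrix with at most $e^\kappa$ rows and columns. This gives
$$
N(V,Q)\le e^\kappa N(5r'D^\circ,\tfrac\tau2K^\circ).
$$
Since $(1-2\sqrt p)^2>1-t^{-9}$, there is a unit vector $\psi\in L^2(\R^n)$, with $\mathcal F\psi$ supported in $\frac\tau2K^\circ$, such that $\int_{5r'D^\circ}|\psi|^2\ge e^{-2\kappa}(1-t^{-9})$.

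Let $Y$ have density $|\psi|^2$. Its characteristic function is supported in $\tau K^\circ$. Apply construction (a) with cells $Q_i\subset z_i+r'D^\circ$. If $Y\in5r'D^\circ$ and $x+Y\in Q_i$, then $h_D(x-z_i)\le6r'$, so we may take $r=6r'$.
\end{proof}

\section{Approximation of convex bodies by polynomials}\label{sec:upper}

Given $x$, think of a partition as a rule which draws the index $i$ with probability $P_i(x)$. In view of Lemma \ref{lem:transfer}, we want a rule of type $e^{-9}d$ whose output $y_i$ almost maximizes $\langle x,\cdot\rangle$ on $K^\circ$. We will keep a convex set of candidates and shrink it in several rounds, adapting each partition to the candidates that remain. This scheme is modelled on phased elimination for linear bandits \cite[Chapter 22]{LS}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(i)]
Let $K\in\mathcal K_0^n$ and $d\ge n$. Put $t=\min\{n,d/n\}$, $\ell=\log(2t)$ and
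$$
J=\lceil9\log_2t\rceil,\qquad\tau=\frac{e^{-9}d}{J+1},\qquad\beta=\frac{\tau}{64C_0C_2\ell^5}.
$$
Then $cd/\ell^6\le\beta\le\tau\le d$, and it is enough to prove that $\ovr_d(K)\le1+Cn^2/\beta^2$. If $\beta\le C_3n$, where $C_3$ is a large constant, this follows from \eqref{eq:barvinok}. So we assume that $\beta>C_3n$. In particular $t\ge2$. With $\kappa$ as in \eqref{eq:kappa}, let
$$
\eta=(n/d)^2,\qquad\gamma=2\eta+\kappa/\beta\le Cn^2/\beta^2.
$$

The partitions below will not depend on $x$. To analyse them, fix $x=s\theta$ with $\theta\in\partial K$ and $1/2\le s\le2$, fix $y^*\in K^\circ$ with $\langle\theta,y^*\rangle=1$, and write $\Delta=\Delta_\beta(\theta)$. We say that a set $F$ is \emph{$\delta$-good} if $y^*\in F\subset F(\theta,\delta)$.

\medskip
\noindent\emph{Step 1: one round.} Let $F\subset K^\circ$ be non-empty, compact and convex. The body $D=F-F+2\eta K^\circ$ satisfies the hypotheses of Proposition \ref{prop:partition}, because $\eta=t^{-2}$ when $t<n$. Let $(P_i)$, $z_i$ and $r$ be given by that proposition. We draw an index $i$ and replace $F$ by the non-empty compact convex set
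$$
F^i=\{y\in F:\langle z_i,y\rangle\ge h_F(z_i)-r\}.
$$
The round is \emph{successful} if $h_D(x-z_i)\le r$.

Suppose that $F$ is $\delta$-good and that the round is successful. For $y\in F$ we have $\langle z_i,y-y^*\rangle\le\langle x,y-y^*\rangle+r\le r$, so $y^*\in F^i$. For $y\in F^i$ we have $\langle x,y^*-y\rangle\le\langle z_i,y^*-y\rangle+r\le2r$. Thus $F^i$ is $4r$-good.

To estimate $r$, note that $F'=(F+\eta K^\circ)/(1+\eta)$ is contained in $F(\theta,\delta+2\eta)$ and that $D=(1+\eta)(F'-F')$. By \eqref{eq:w} and \eqref{eq:Delta}, $w(D)\le8C_0\beta(\delta+2\eta+\Delta)$. Our choice of $\beta$ then gives
$$
4r\le\tfrac12(\delta+\Delta+\gamma).
$$

Now perform $J$ rounds starting from a set $F_0$, and let the output $y$ be a fixed point of the last set. By construction (b), the sequence of indices is drawn according to a partition of type $J\tau$. We always have $y\in F_0$. If $F_0$ is $\delta_0$-good, then
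\begin{equation}\label{eq:rounds}
\Prob\big(1-\langle\theta,y\rangle\le t^{-9}\delta_0+\Delta+\gamma\big)\ge e^{-2\kappa J}(1-t^{-9})^J.
\end{equation}

In the next two steps we choose $F_0$ so that the whole procedure has type $(J+1)\tau=e^{-9}d$ and
\begin{equation}\label{eq:goal}
\E\langle\theta,y\rangle^{2d}\ge e^{-d\Phi(\theta)},\qquad\Phi=4\Delta_\beta+4H+Cn^2/\beta^2.
\end{equation}
Here $H$ is an even function on $\partial K$, independent of $s$, with
\begin{equation}\label{eq:H}
0\le H\le C/\tau,\qquad\int_{\partial K}H\,d\sigma_K\le Cn^2/\tau^2.
\end{equation}
Observe that $\Delta$, $\gamma$, $nH$ and $\Phi$ are then as small as we wish if $C_3$ is large. We will use the inequality $1-u\ge e^{-2u}$, valid for $0\le u\le1/2$.

\medskip
\noindent\emph{Step 2: the case $t<n$.} Take $F_0=K^\circ$, which is $2$-good. Here $2t^{-9}\le\gamma$ and $\kappa=C_1n^2/d\ge1$. By \eqref{eq:rounds},
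$$
\E\langle\theta,y\rangle^{2d}\ge e^{-3\kappa J}(1-\Delta-2\gamma)^{2d}.
$$
Since $\kappa J/d\le Cn^2/\beta^2$, we obtain \eqref{eq:goal} with $H=0$.

\medskip
\noindent\emph{Step 3: the case $t=n$.} Now $\kappa=0$, but $d$ may be much larger than any power of $t$, so we select $F_0$ in a preliminary round. Let $e_1,\dots,e_n$ be an Auerbach basis, that is, a basis of unit vectors for $\|\cdot\|$ whose dual basis lies in $K^\circ$. Let $\zeta_1,\dots,\zeta_n$ be independent, with density proportional to $(\sin(u/6)/u)^6$. They have a finite fourth moment and their characteristic function is supported in $[-1,1]$. Hence the characteristic function of $Y=\frac n\tau\sum\zeta_je_j$ is supported in
$$
\{\xi:|\langle\xi,e_j\rangle|\le\tau/n\text{ for all }j\}\subset\tau K^\circ.
$$
Apply construction (a) with cells $Q_i\subset z_i+\tau^{-1}K$. The index $i$ for which $x+Y\in Q_i$ satisfies $\|x-z_i\|\le R:=\|Y\|+1/\tau$, and $\E R^4\le Cn^8/\tau^4$. Put $\rho=n^4/\tau$, and let $F_0$ be the closed convex hull of the sets $F(x',0)$ with $\|x'-z_i\|\le\rho$. If $R\le\rho$, then $y^*\in F_0$. We claim that in any case
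$$
F_0\subset F(\theta,\delta_0),\qquad\text{where }h=2(\rho+R),\quad\delta_0=\min\{2h,\Delta_{2/(C_0h)}(\theta)\}.
$$
Indeed, let $y'\in F(x',0)$ with $x'$ as above. Write $x'=s(\theta+u)$, so that $\|u\|\le h$, and let $\delta=1-\langle\theta,y'\rangle$. Since $\langle\theta+u,y'-y^*\rangle\ge0$,
$$
\delta\le\langle u,y'-y^*\rangle\le h\diam F(\theta,\delta).
$$
So $\delta\le2h$ and, by \eqref{eq:w}, $w(F(\theta,\delta))\ge2\delta/h$. This means that $\delta\le\delta_0$, as claimed.

In particular the final output always satisfies $1-\langle\theta,y\rangle\le\delta_0$. Conditionally on $Y$, if $R\le\rho$, the event in \eqref{eq:rounds} fails with probability at most $Jn^{-9}$. Therefore
$$
1-\E\langle\theta,y\rangle\le\Delta+\gamma+H(\theta),\qquad H(\theta)=\E(\delta_0\,\Theta),\quad\Theta=(J+1)n^{-9}+\chi_{\{R>\rho\}}.
$$
Since $J+1\le Cn$,
$$
\E(h^2\Theta)\le Cn^{-8}\rho^2+16\,\E R^4/\rho^2\le C/\tau^2.
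$$
Now $\delta_0\le2h\le2\tau h^2$. Also, for fixed $Y$, $\int\delta_0\,d\sigma_K(\theta)\le Cn^2h^2$ by \eqref{eq:Delta}. These two bounds give \eqref{eq:H}, and Jensen's inequality gives \eqref{eq:goal}.

\medskip
\noindent\emph{Step 4: the polynomial.} As $\Phi$ is even, \eqref{eq:goal} also holds for $-2\le s\le-1/2$. Take the polynomial given by Lemma \ref{lem:transfer} and divide it by $1+e^{-3d}$. Since $\Phi\le1$, we obtain $g\in\Hd$ with
$$
(1-2^{1-d})e^{-d\Phi}\le g\le1\qquad\text{on }\partial K.
$$
Thus $K\subset G_1(g)$, and integration in polar coordinates yields
$$
\frac{|G_1(g)|}{|K|}=\int_{\partial K}g^{-n/d}\,d\sigma_K\le(1-2^{1-d})^{-n/d}\int_{\partial K}e^{n\Phi}\,d\sigma_K.
$$
By Theorem \ref{thm:caps} and Jensen's inequality with exponent $32n/\beta\le1$,
$$
\int e^{8n\Delta_\beta}d\sigma_K\le e^{Cn^3/\beta^2}.
$$
By \eqref{eq:H} and $8nH\le1$,
$$
\int e^{8nH}d\sigma_K\le1+16n\int H\,d\sigma_K\le e^{Cn^3/\beta^2}.
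$$
The Cauchy--Schwarz inequality now gives $\log\ovr_d(K)\le C2^{-d}+Cn^2/\beta^2\le Cn^2/\beta^2$. Since $n/\beta$ is bounded, the proof is complete.
\end{proof}

\section{Convex bodies which are hard to approximate}\label{sec:lower}

Let $\sigma$ be the uniform probability measure on $S^{n-1}$. If $g\in\Hd$ and $|G_1(g)|<\infty$, then $g\ge0$, and by Jensen's inequality
\begin{equation}\label{eq:jensen}
\Big(\frac{|G_1(g)|}{|B_2^n|}\Big)^{1/n}=\Big(\int g^{-n/d}d\sigma\Big)^{1/n}\ge\Big(\int g\,d\sigma\Big)^{-1/d}.
\end{equation}
Both lower bounds rest on this inequality. The first body is spanned by the nodes of a cubature formula.

\begin{propo}\label{prop:cubature}
For every $n\ge2$ and every even $d\ge2$ there is a polytope $K\in\mathcal K_0^n$ with
$$
\ovr_d(K)\ge1+\frac1{64e^2}\Big(\frac n{n+d}\Big)^2.
$$
\end{propo}

\begin{proof}
Let $N=\dim\Hd=\binom{n+d-1}{n-1}$. The evaluations at points of $S^{n-1}$ lie in an affine hyperplane of the dual of $\Hd$. By Carath\'eodory's theorem there are $\theta_1,\dots,\theta_N\in S^{n-1}$ and weights $a_i\ge0$ with sum $1$ such that $\int g\,d\sigma=\sum a_ig(\theta_i)$ for all $g\in\Hd$. Taking $g=\langle\cdot,u\rangle^d$ we see that the $\theta_i$ span $\R^n$. Let $K=\conv\{\pm\theta_i\}$. If $K\subset G_1(g)$, then $\int g\,d\sigma\le1$, and so $|G_1(g)|\ge|B_2^n|$ by \eqref{eq:jensen}.

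Define $\alpha\in(0,\pi/2)$ by $\sin^{n-1}\alpha=1/(2N)$. A spherical cap of angular radius $\alpha$ has measure at most $\frac12\sin^{n-1}\alpha$. Hence $h_K\le\cos\alpha$ on at least half of the sphere, and by Urysohn's inequality
$$
\Big(\frac{|K|}{|B_2^n|}\Big)^{1/n}\le\int h_K\,d\sigma\le\frac{1+\cos\alpha}2\le1-\frac{\sin^2\alpha}4.
$$
Finally, $N\le\big(\frac{e(n+d-1)}{n-1}\big)^{n-1}$ gives $\sin\alpha\ge n/(4e(n+d))$.
\end{proof}

The second body is the cross-polytope $B_1^n$. The next estimate shows that Li's lower bound \cite{Li} for the dilation factor holds, up to a constant, for the volume ratio as well.

\begin{propo}\label{prop:cross}
For every even $d\ge2$, $\ovr_d(B_1^n)\ge e^{-2}\sqrt{n/d}$.
\end{propo}

\begin{proof}
Let $g\in\Hd$ satisfy $0\le g\le1$ on $B_1^n$, and let $\tilde g$ be the associated symmetric $d$-linear form. By the polarization formula, $|\tilde g|\le d^d/d!\le e^d$ on $(B_1^n)^d$. Wick's formula, written in the canonical basis, gives
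$$
\E g(Z)=(d-1)!!\sum_{i_1,\dots,i_{d/2}}\tilde g(e_{i_1},e_{i_1},\dots,e_{i_{d/2}},e_{i_{d/2}})\le(e^2dn)^{d/2}.
$$
Since $\E\langle Z,Z\rangle^{d/2}\ge n^{d/2}$, we get $\int g\,d\sigma\le(e\sqrt d)^d$. Now use \eqref{eq:jensen} together with $|B_2^n|^{1/n}\ge2/\sqrt n$ and $|B_1^n|^{1/n}\le2e/n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The lower bound in (i) is Proposition \ref{prop:cubature}, and the upper bound in (ii) follows from \eqref{eq:barvinok}. The lower bound in (ii) follows from Proposition \ref{prop:cross} if $n/d\ge4e^4$, and from Proposition \ref{prop:cubature} otherwise.
\end{proof}

\begin{rmk}
Let $K=[-1,1]^2$ and suppose that $1-\eta\le g\le1$ on $\partial K$, with $g\in\mathbb H_d(\R^2)$ and $0\le\eta<1$. Harris \cite{Ha} proved that if a form of degree $d$ is bounded by $1$ on the unit ball of a normed space, then its derivatives along unit vectors are bounded there by $Cd\log d$. Applying this twice we get, for $0<h\le1/d$,
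$$
2(1-\eta)(1+dh)-2\le g(1+h,1-h)+g(1-h,1+h)-2g(1,1)\le C(hd\log d)^2.
$$
The choice $dh=c/\log^2d$ gives $\eta\ge c/\log^2d$. Hence $K\subset G_1(g)\subset(1+\delta)K$ implies $\delta\ge c/(d\log^2d)$, whereas $\ovr_d(K)\le1+C/d^2$.
\end{rmk}

\section{Application: log-polynomials and moment conditions}\label{sec:applications}

We first pass from bodies to functions.

\begin{proof}[Proof of Theorem \ref{thm:functions}]
Recall that $\int e^{-g^{1/d}}=n!\,|G_1(g)|$. For $f=e^{-\|\cdot\|_K}$ and $t\ge1$, homogeneity shows that $f\le te^{-g^{1/d}}$ if and only if $K\subset G_1(g)$. So $\oir_d(f)=\ovr_d(K)$, which proves the first inequality.

For the second, let $K_s=\{f\ge e^{-s}\}$ for $s>0$. The function $\varphi(s)=|K_s|^{1/n}$ is concave by the Brunn--Minkowski inequality, and we extend it continuously to $s=0$. Let $s_0\ge0$ maximize $e^{-s}\varphi(s)^n$, and note that the maximum is at most $\int f$. From $\varphi(s)\le\varphi(s_0)e^{(s-s_0)/n}$ and concavity we get
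$$
\varphi(s)\le\varphi(s_0)\Big(1+\frac{s-s_0}n\Big)\qquad\text{for all }s\ge0.
$$
In particular $s_0\le n$. Put $r=n-s_0+1$ and $A_s=K_s/(r+s)$, so that $|A_s|\le\varphi(s_0)^n/n^n$. Let $K$ be the closure of $\bigcup_{s>0}A_s$. It is shown in \cite[Section 3]{AGV}, where this union is denoted by $H_{e^r}(f)$, that $K$ is convex and bounded, and that $f\le e^re^{-g^{1/d}}$ if and only if $K\subset G_1(g)$. Thus $K\in\mathcal K_0^n$ and
$$
\oir_d(f)^n\le\omega(n,d)^n\,\frac{e^rn!\,|K|}{\int f}.
$$

Let $u_j=r(1+1/n)^j-r$, and let $N\le Cn\log n$ be the first index with $u_N\ge nr$. If $u_{j-1}<s\le u_j$, then $A_s\subset(1+1/n)A_{u_j}$. If $s>u_N$, then $K_s\subset(s/u_N)K_{u_N}$ by log-concavity, and so $A_s\subset(1+1/n)A_{u_N}$. Hence $|K|\le eN\varphi(s_0)^n/n^n$, and by Stirling's formula
\[
e^rn!\,|K|\le e^2N\,\frac{e^nn!}{n^n}\,e^{-s_0}\varphi(s_0)^n\le Cn^2\int f.\qedhere
\]
\end{proof}

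Barthe's theorem can be read as a lower bound for the volume of the symmetric convex hull of the support of an isotropic measure on the sphere. Theorem \ref{thm:main} has a reading of the same kind, in which isotropy is replaced by conditions on the moments of order $d$, like those satisfied by the contact points in \cite{La}.

\begin{propo}\label{prop:moments}
Let $S\subset\R^n$ be a star body with cone measure $\sigma_S$, and let $d\ge2$ be even. Let $\mu$ be a compactly supported probability measure such that $\int g\,d\mu=\int g\,d\sigma_S$ for every $g\in\Hd$. Then
$$
|\conv(\operatorname{supp}\mu\cup-\operatorname{supp}\mu)|\ge\omega(n,d)^{-n}|S|.
$$
\end{propo}

\begin{proof}
Call $K$ the convex hull. Testing the hypothesis with powers of linear forms shows that $K\in\mathcal K_0^n$. If $g\ge0$ and $K\subset G_1(g)$, then $\int g\,d\sigma_S\le1$, and by Jensen's inequality $|G_1(g)|/|S|=\int g^{-n/d}d\sigma_S\ge1$. Hence $|S|\le\ovr_d(K)^n|K|$.
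\end{proof}

For $d\ge n$, matching the moments of order $d$ thus recovers the volume radius of $S$ from below with a relative loss of order $(n/d)^2$, up to the logarithmic factor in Theorem \ref{thm:main}. The cubature formula in Proposition \ref{prop:cubature} shows that a loss of order $(n/d)^2$ already occurs for $S=B_2^n$.

\end{document}
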